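\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\eps{\varepsilon}
\newcommand\R{{\mathbf{R}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\PP{{\mathbf{P}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Scale-invariant formulations of periodic Navier-Stokes]{Scale-invariant
quantitative formulations of the global regularity problem for the periodic
Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao showed that global regularity for the unforced periodic Navier-Stokes system
is equivalent to an \emph{a priori} bound in $H^1$. We extend this equivalence to
critical and supercritical norms. If $X$ is $\dot H^{1/2}$, $L^3$, $L^{3,\infty}$
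or $\dot B^{-1+3/p}_{p,q}$ with $3<p<\infty$ and $1\le q\le\infty$, the periodic bound
$$\|u(T)\|_X+T^{1/2}\|u(T)\|_{L^\infty}\le F(\|u_0\|_X)$$
is equivalent to global regularity on the torus and on $\R^3$ together. Periodic
regularity alone is equivalent to a bound at positive times for data in
$B^s_{r,\infty}$, $s>-1+2/r$. It also implies the scale-invariant estimate
$$\|u(T)\|_{L^p}\le C_\eps\|u_0\|_{L^p}
\exp\Big(\eps\int_0^T\|u(t)\|_{L^p}^{2p/(p-3)}\,dt\Big)$$
for every $\eps>0$, uniformly over all periods and on $\R^3$. This estimate is
equivalent to the absence of singularities at which the integral diverges only
logarithmically. Such a singularity on $\R^3$, even with a smooth force, would
yield an unforced periodic one.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Omega_L:=(\R/L\Z)^3$ for $0<L<\infty$, and put $\Omega:=\Omega_1$ and
$\Omega_\infty:=\R^3$. We study the Navier-Stokes system
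\begin{equation}\label{ns}
\partial_tu+(u\cdot\nabla)u=\Delta u-\nabla\pi,\qquad \nabla\cdot u=0,\qquad u(0)=u_0
\end{equation}
on these domains. When $L<\infty$ the pressure $\pi$ is periodic, and we use a
Galilean transformation to give $u$ mean zero. The periodic regularity problem,
statement (B) of \cite{feff}, reads as follows.

\begin{conjecture}[Periodic global regularity]\label{per}
Every smooth divergence-free $u_0$ on $\Omega$ launches a global smooth solution
of \eqref{ns}.
\end{conjecture}

Tao \cite{tao} proved that this holds if and only if there is a non-decreasing
$F:\R^+\to\R^+$ such that all smooth solutions on $[0,T]\times\Omega$,
$0<T<\infty$, obey
\begin{equation}\label{h1}
\|u(T)\|_{H^1}\le F(\|u_0\|_{H^1}).
\end{equation}
The norm here is subcritical, and the bound is tied to one period. Tao suggested
that critical norms such as $L^3$ might also work. Palasek \cite{pal} showed that
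the analogous bounds in $BMO^{-1}$ are false. He raised the question of whether
the equivalence survives in borderline spaces such as $L^{3,\infty}$ and
$\dot B^{-1+3/p}_{p,\infty}$, where there is no large data local theory to which
a compactness argument could appeal.

Throughout we fix $3<p<\infty$ and set $\sigma:=\frac12-\frac3{2p}$. The letter
$X$ denotes either $\dot B^{-1+3/p}_{p,q}$ with $1\le q\le\infty$, or one of
$\dot H^{1/2}$, $L^3$, $L^{3,\infty}$; in statements about the last three we take
$p=4$. We also fix $2<r\le\infty$ and $-1+\frac2r<s<0$. The space
$B^s_{r,\infty}$ is supercritical when $s<-1+\frac3r$.

\begin{conjecture}[\emph{A priori} bound from rough data]\label{rough}
For some non-decreasing $F$, all smooth solutions on $[0,T]\times\Omega$ obey
$\|u(T)\|_{H^1}\le F(\|u_0\|_{B^s_{r,\infty}}+T^{-1})$.
\end{conjecture}

\begin{conjecture}[Critical \emph{a priori} bound]\label{crit}
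For some non-decreasing $F$, all smooth solutions on $[0,T]\times\Omega$ obey
\begin{equation}\label{critbound}
\|u(T)\|_X+T^{1/2}\|u(T)\|_{L^\infty}\le F(\|u_0\|_X).
\end{equation}
\end{conjecture}

\begin{conjecture}[Global regularity on $\R^3$]\label{whole}
Every divergence-free $u_0\in X(\R^3)$ which lies in $W^{k,p}(\R^3)$ for all $k$
launches a global solution.
\end{conjecture}

The last conjecture concerns smooth data only. It covers Schwartz data, and so
implies statement (A) of \cite{feff}. Our first result is

\begin{theorem}[Equivalence in critical and supercritical norms]\label{main}\
\begin{itemize}
\item[(i)] Conjectures \ref{per} and \ref{rough} are equivalent.
\item[(ii)] Conjecture \ref{crit} holds if and only if Conjectures \ref{per} and
\ref{whole} both hold. Conjecture \ref{whole} by itself is equivalent to the
validity of \eqref{critbound} for $T\le T_0(\|u_0\|_X)$, for some non-increasing
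$T_0>0$.
\item[(iii)] If $X$ is not $L^{3,\infty}$ or $\dot B^{-1+3/p}_{p,\infty}$, then
Conjecture \ref{crit} is equivalent to the bound $\|u(T)\|_X\le F(\|u_0\|_X)$
for $0<T\le1$.
\end{itemize}
\end{theorem}

By \cite{pal}, Conjecture \ref{crit} is false for $p=\infty$, and Conjecture
\ref{rough} is false for $(r,s)=(\infty,-1)$. So the range of $p$ is optimal, as
is the range of $s$ when $r=\infty$.

Part (iii) shows that the $L^3$ version of Tao's theorem amounts to the assertion
that periodic regularity implies regularity on $\R^3$. We do not prove that
implication in full. The difficulty is that a singularity on $\R^3$ might be
destroyed by its periodic images. Our second result removes this difficulty for
singularities which form, on average, at the rate of Leray. Define the
scale-invariant Serrin integral
$$S(u;I):=\int_I\|u(t)\|_{L^p}^{1/\sigma}\,dt.$$
We say that a solution with finite maximal time $T_*$ \emph{blows up
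logarithmically} if
$$\liminf_{T\to T_*}\frac{S(u;[0,T])}{\log\frac1{T_*-T}}<\infty.$$
This includes every singularity with
$\|u(t)\|_{L^p}\lesssim(T_*-t)^{-\sigma}$, and in particular every singularity on
$\R^3$ with the Type I bound $|u|\lesssim(|x|+\sqrt{T_*-t})^{-1}$. No
self-similarity or stability is assumed.

\begin{conjecture}[Subexponential \emph{a priori} bound]\label{sub}
For every $\eps>0$ there is $C_\eps$ such that all solutions on
$[0,T]\times\Omega_L$, for all $0<L\le\infty$, obey
\begin{equation}\label{subbound}
\|u(T)\|_{L^p}\le C_\eps\|u_0\|_{L^p}\exp\big(\eps S(u;[0,T])\big).
\end{equation}
\end{conjecture}

For large $\eps$ this is the classical Gronwall estimate.

\begin{theorem}[Equivalence of the periodic and non-periodic settings]\label{main2}
The following are equivalent.
\begin{itemize}
\item[(a)] No smooth solution on $\Omega$ blows up logarithmically.
\item[(b)] No solution on $\R^3$ with $u_0\in C^\infty_c$ blows up logarithmically.
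\item[(c)] Conjecture \ref{sub} holds.
\end{itemize}
In particular, Conjecture \ref{per} implies Conjecture \ref{sub}.
\end{theorem}

\begin{corollary}[Removal of the force]\label{force}
Add to \eqref{ns} a force $f\in L^\infty_tL^p_x$, of mean zero if $L<\infty$. If
some solution of the forced system, on $\R^3$ or on a torus, blows up
logarithmically, then (a), (b) and Conjecture \ref{per} are all false.
\end{corollary}

On $\R^3$, compactness results in the spirit of Theorem \ref{main} are known in
$H^1$ \cite{tao2} and in the non-borderline critical spaces
\cite{gal,rs,js,gkp}, and periodic analogues in $\dot H^{1/2}$ and $L^3$ were
anticipated in \cite{pal}. The closest work in the borderline spaces is that of
Barker, Seregin and \v Sver\'ak \cite{bss} and Albritton and Barker \cite{ab}.
They prove weak-$*$ stability and the existence of minimal blowup data for weak
solutions on $\R^3$ with rough data. Like them we use Calder\'on's splitting
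\cite{cal}. We use it only to find one regular time, which lets us work with
smooth solutions throughout.

We know of no earlier result which turns a non-periodic singularity into an
unforced periodic one without assuming a self-similar structure. Tao
\cite{tao2} deduced regularity on $\R^3$ from periodic regularity \emph{with} a
force, but forced singularities have since been announced \cite{oai,lr}. Robinson
\cite{rob} transfers the regularity of a given solution from $\R^3$ to large
tori. Albritton and Barker \cite{ab2} relate Type I ancient solutions to local
singularities of weak solutions. Our proof of Theorem \ref{main2} borrows the
established idea of truncating a self-similar solution while adjusting finitely
many modes (see e.g.\ \cite{egm}, and \cite{abc} for a related gluing), and the
construction of stable manifolds from the multiplicative ergodic theorem
\cite{ruelle}. The new step is to replace the self-similar profile by an
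invariant measure for the rescaled flow, which we extract from the failure of
\eqref{subbound}.

\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega_L)$, with unnormalised Lebesgue
measure. Functions on $\Omega_L$ are identified with periodic functions on $\R^3$,
and $Q_L:=[-L/2,L/2)^3$. The Besov norms are
$$\|f\|_{\dot B^{-1+3/p}_{p,q}}:=\big\|\tau^\sigma\|e^{\tau\Delta}f\|_p\big\|_{L^q(\R^+,d\tau/\tau)},
\qquad \|f\|_{B^s_{r,\infty}}:=\sup_{0<\tau\le1}\tau^{-s/2}\|e^{\tau\Delta}f\|_r.$$
The scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ takes solutions on $\Omega_L$
to solutions on $\Omega_{L/\lambda}$ and preserves $X$ norms and $S$. The Leray
projection is $\PP$; on a torus it also removes the mean. We let $E$ be the space
of divergence-free fields in $L^p(\R^3)$, in which those of class $C_c^\infty$ are
dense. The constants $c,C$, and those implicit in $\lesssim$, may depend on
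$p,X,r,s$ but never on $L$.

\section{Review of $L^p$ theory}

Let $K_\tau$ be the kernel of $-e^{\tau\Delta}\PP\nabla\cdot$ on $\R^3$, and put
$D_{t_0}G(t):=\int_{t_0}^tK_{t-t'}*G(t')\,dt'$. A \emph{mild solution} is a
divergence-free field with
\begin{equation}\label{duh}
u(t)=e^{(t-t_0)\Delta}u(t_0)+D_{t_0}(u\otimes u)(t).
\end{equation}
A \emph{solution} on $\Omega_L$ is a mild solution which is continuous in time
with values in $L^p(\Omega_L)$. Recall that
\begin{equation}\label{oseen}
|K_\tau(x)|\lesssim(\sqrt\tau+|x|)^{-4}.
\end{equation}
Using this for $\tau\le L^2$ and Fourier series for $\tau\ge L^2$, we have on
$\Omega_L$
\begin{equation}\label{kern}
\|K_\tau*G\|_{q_2}\lesssim
\tau^{-\frac12-\frac32(\frac1{q_1}-\frac1{q_2})}e^{-c\tau/L^2}\|G\|_{q_1}
\qquad(1\le q_1\le q_2\le\infty).
\end{equation}
In particular $\|K_\tau*G\|_p\lesssim\tau^{\sigma-1}\|G\|_{p/2}$. Picard iteration
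with \eqref{kern} gives the following standard facts; see \cite{kato} and
\cite[\S4]{knss}.

\begin{proposition}[Subcritical theory]\label{loc}\
\begin{itemize}
\item[(i)] Bounded mild solutions are unique. For $u_0\in L^\infty$ one exists for
$t\le c\|u_0\|_\infty^{-2}$, with $\|u(t)\|_\infty\le\frac32\|u_0\|_\infty$ and
$\|u(t)\|_p\le2\|u_0\|_p$, and also
$t^{1/2}\|\nabla u\|_\infty+t\|\partial_tu\|_\infty\lesssim\|u_0\|_\infty$.
\item[(ii)] For $u_0\in L^p$ there is a unique solution for
$t\le c\|u_0\|_p^{-1/\sigma}$. It is smooth for $t>0$, with
$\|u(t)\|_p\le2\|u_0\|_p$ and
$t^{k/2}\|\nabla^ku\|_p+t^{3/(2p)}\|u\|_\infty\lesssim_k\|u_0\|_p$.
\item[(iii)] If $L^{2\sigma}\|u_0\|_p\le c$, then $\|u(t)\|_p\le2\|u_0\|_p$ for all $t$.
\end{itemize}
\end{proposition}

Thus a solution continues as long as it stays bounded, and if it blows up at
$T_*$ then Leray's bound
\begin{equation}\label{leray}
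\|u(t)\|_p\gtrsim(T_*-t)^{-\sigma}
\end{equation}
holds. By \eqref{oseen} and dominated convergence, a pointwise limit of uniformly
bounded mild solutions is a mild solution.

\begin{lemma}[Gronwall inequality]\label{gron}
Let $u$ be a solution on a compact interval $I$, let $\delta\ge0$, and let
$y:I\to[0,\infty)$ be bounded, with
$$y(t)\le y(t')+\delta+C\int_{t'}^t(t-\tau)^{\sigma-1}\|u(\tau)\|_p\,y(\tau)\,d\tau$$
for all $t'\le t$ in $I$. Then $\sup_Iy\le e^{C'(1+S(u;I))}(y(\min I)+\delta)$.
\end{lemma}

\begin{proof}
Divide $I$ into $O(1+S(u;I))$ intervals $[t',t'']$ on which $S\le\gamma$, where
$\gamma$ is a small constant. If $t'<t\le t''$, then
$\|u\|_p\le(\gamma/(t-t'))^\sigma$ at some time in $[t',t]$. Hence
$\|u(t)\|_p\le2(\gamma/(t-t'))^\sigma$ by Proposition \ref{loc}(ii). The integral
$\int_{t'}^t(t-\tau)^{\sigma-1}(\tau-t')^{-\sigma}d\tau$ is a finite constant, so
for small $\gamma$ we get $\sup_{[t',t'']}y\le2(y(t')+\delta)$. Now iterate.
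\end{proof}

Fix $\chi\in C_c^\infty((-\frac12,\frac12)^3)$ equal to $1$ near the origin. For
$f$ on $\R^3$ define the periodic field
$\Pi_Lf:=\PP\sum_{k\in\Z^3}(\chi(\cdot/L)f)(\cdot+Lk)$.

\begin{lemma}[Function spaces]\label{spaces}\
\begin{itemize}
\item[(i)] We have $\tau^\sigma\|e^{\tau\Delta}f\|_p+\|e^{\tau\Delta}f\|_X\lesssim\|f\|_X$
and $\|K_\tau*G\|_X\lesssim\tau^{-3/p}\|G\|_{p/2}$.
\item[(ii)] If $L_n\to\infty$, and $f_n\in X(\Omega_{L_n})$ converge boundedly and
pointwise to $f\in L^p(\R^3)$, then $\|f\|_X\lesssim\liminf\|f_n\|_X$.
\item[(iii)] $\Pi_L$ is bounded on $X$ and on each $W^{k,p}$, uniformly in $L\ge1$.
For $f\in E$,
$$\lim_{L\to\infty}\sup_{0\le\tau\le1}\|e^{\tau\Delta}(\Pi_Lf-f)\|_{L^p(Q_L)}=0.$$
\end{itemize}
\end{lemma}

\begin{proof}
The first bound in (i) is a standard heat estimate. For Besov spaces the second
follows from
$\|e^{t\Delta}K_\tau*G\|_p\lesssim(t+\tau)^{\sigma-1}\|G\|_{p/2}$. For the other
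spaces it follows from Plancherel and Sobolev embedding. Part (ii) is Fatou's
lemma, where for $\dot H^{1/2}$ we use
$\|f\|_X^2\sim\int_0^\infty\tau^{-1/2}\|\nabla e^{\tau\Delta}f\|_2^2\,d\tau$.

For the boundedness in (iii), rescale to $L=1$. Multiplication by $\chi$ maps
$X(\R^3)$ to the corresponding inhomogeneous space, and periodisation and $\PP$
are then bounded, as $1<p<\infty$. The same applies to $L^p$ and to derivatives.
By density it suffices to prove the limit for $f\in C_c^\infty\cap E$. For large
$L$ we then have $\Pi_Lf=\sum_kf(\cdot+Lk)$, and the claim follows from the decay
of the heat kernel.
\end{proof}

\begin{proposition}[Compactness]\label{comp}
Let $L_n\to\infty$, and let $u_0^{(n)}$ be divergence-free and bounded in
$W^{k,p}(\Omega_{L_n})$ for each $k$. Call any locally uniform limit of a
subsequence of translates $u_0^{(n)}(\cdot+y_n)$ a \emph{profile}. Suppose that
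every profile launches a solution on $[0,T]\times\R^3$. Then for large $n$ the
solutions $u^{(n)}$ exist on $[0,T]$, and they are uniformly bounded there in
$L^p\cap L^\infty$.
\end{proposition}

\begin{proof}
By Proposition \ref{loc}(i) it suffices to bound the $L^\infty$ norm. If this
fails, pass to a subsequence along which its supremum before time $T$ tends to
infinity. By Proposition \ref{loc} there is $\gamma>0$ such that the profiles
with $L^p$ norm at most $\gamma$ launch solutions which are uniformly bounded on
$[0,T]$.

Consider a further subsequence together with points $x_n^1,\dots,x_n^J$, whose
mutual distances in $\Omega_{L_n}$ tend to infinity and which give profiles of
$L^p$ norm greater than $\gamma$. Fatou's lemma bounds $J$, so we may take $J$
maximal. Along this subsequence every profile is either a translate of one of
these $J$ profiles, or has norm at most $\gamma$. So there is
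$M>2\sup_n\|u_0^{(n)}\|_\infty$ which strictly exceeds the supremum on
$[0,T]\times\R^3$ of every solution launched by a profile.

Let $\tau_n\le T$ be the first time at which $|u^{(n)}(\tau_n,y_n)|=M$ for some
$y_n$. By Proposition \ref{loc}(i), along a subsequence $\tau_n\to\tau>0$ and
$u^{(n)}(\cdot,\cdot+y_n)$ converges to a bounded mild solution $U$ on $[0,\tau]$.
Its datum is a profile, and $|U(\tau,0)|=M$. By uniqueness this contradicts the
choice of $M$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with an unconditional statement.

\begin{proposition}[Existence of a regular time]\label{time}
Let $r<\infty$, $L\ge1$ and $0<T\le1$. Let $u$ be a smooth solution on
$[0,T]\times\Omega_L$, $L<\infty$, with $\|u_0\|_{B^s_{r,\infty}}\le A$. Then there
are a time $t_*\le T/2$ and a splitting $u=v+w$ on $[0,t_*]$ with
$$t_*^{-1}+\sup_{0<t\le t_*}\big(t^{-s/2}\|v(t)\|_r+\|w(t)\|_2\big)
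+\|v(t_*)\|_{W^{1,\infty}}+\|w(t_*)\|_{H^2}\lesssim_{A,T}1.$$
\end{proposition}

\begin{proof}
Constants may depend on $A$ and $T$. Take an inhomogeneous Littlewood-Paley
decomposition $u_0=\sum_{j\ge0}f_j$, so that $\|f_j\|_r\lesssim2^{-js}$. For $j\ge1$
we have $f_j=\tilde P_j\PP f_j$, where $\tilde P_j$ is a smooth cutoff to
frequencies $\sim2^j$. The kernels of $\tilde P_j\PP$ are uniformly integrable.
Since $s>-1+2/r$, we can choose $0<\eta<\frac12$ with $(1-2\eta)(r-2)+sr>0$. Put
$$g_j:=f_j1_{|f_j|>2^{j(1-2\eta)}},\qquad w_0:=\sum_{j\ge1}\tilde P_j\PP g_j,
\qquad v_0:=u_0-w_0.$$
The sum is finite because $u_0$ is smooth. We have
$\|g_j\|_2^2\le2^{-j(1-2\eta)(r-2)}\|f_j\|_r^r$, which decays geometrically, so
$\|w_0\|_2\lesssim1$. Also $|f_j-g_j|\le\min(|f_j|,2^{j(1-2\eta)})$. Summing in $j$,
and using Bernstein's inequality for $f_0$, we get
$$\|e^{t\Delta}v_0\|_\infty\lesssim t^{-1/2+\eta},\qquad
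\|e^{t\Delta}v_0\|_r\lesssim t^{s/2}\qquad(0<t\le1).$$
As $\eta>0$ and $s>-1$, Picard iteration with \eqref{kern} shows that the smooth
solution $v$ with datum $v_0$ obeys the same two bounds on $(0,T_1]$, for some
$T_1=T_1(A,T)\le T/2$. By Proposition \ref{loc}(i), $v$ is bounded in
$W^{1,\infty}$ on $[T_1/4,T_1]$.

The difference $w:=u-v$ obeys the energy and enstrophy inequalities
\begin{align*}
\partial_t\|w\|_2^2+\|\nabla w\|_2^2&\le\|v\|_\infty^2\|w\|_2^2,\\
\partial_t\|\nabla w\|_2^2+\|\Delta w\|_2^2&\lesssim
\|\nabla w\|_2^6+\|v\|_{W^{1,\infty}}^2\|w\|_{H^1}^2.
\end{align*}
The first bounds $w$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$ on $[0,T_1]$, so
$\|w(t_1)\|_{H^1}\lesssim1$ for some $t_1\in[T_1/4,T_1/2]$. The second then bounds
$w$ in $L^2_tH^2_x$ on an interval $[t_1,t_2]\subset[t_1,T_1]$ of length
$\gtrsim1$. We choose $t_*$ in this interval by the pigeonhole principle.
\end{proof}

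\subsection{Equivalence of Conjectures \ref{per} and \ref{rough}}
Assume Conjecture \ref{per}. We may take $r<\infty$, since
$B^s_{\infty,\infty}(\Omega)\subset B^s_{r,\infty}(\Omega)$ and $s>-1+2/r$ for large
$r$. Suppose $\|u_0\|_{B^s_{r,\infty}}+T^{-1}\le A$ with $A\ge1$. Proposition
\ref{time} on $[0,1/A]$ gives $t_*<T$ with $\|u(t_*)\|_{H^1}\lesssim_A1$, and we
apply Tao's bound \eqref{h1} starting from $t_*$. Conversely, Conjecture
\ref{rough} keeps the $H^1$ norm bounded near any finite maximal time, which is
impossible.

\subsection{Derivation of the short-time bound from Conjecture \ref{whole}}
Fix $A$. We claim that for some $T_0>0$,
\begin{equation}\label{kato}
T^\sigma\|u(T)\|_p+T^{1/2}\|u(T)\|_\infty\lesssim_A1
\quad\text{whenever }\|u_0\|_X\le A,\ T\le T_0.
\end{equation}
If not, the left side tends to infinity along a sequence of solutions with
$T_n\to0$. Rescaling, we get solutions $u=u^{(n)}$ on $[0,1]\times\Omega_{L_n}$ with
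$L_n\to\infty$, $\|u_0\|_X\le A$ and $\|u(1)\|_p+\|u(1)\|_\infty\to\infty$.

By Lemma \ref{spaces}(i), Proposition \ref{time} applies with $r=p$ and
$s=-2\sigma$. It gives $t_*\le\frac12$ with $\|u(t_*)\|_p\lesssim_A1$. Let
$t':=t_*+\delta$, where $\delta=\delta(A)>0$ is small. By Proposition
\ref{loc}(ii), $u$ is bounded in $L^p$ on $[t_*,t']$, and $u(t')$ is bounded in
every $W^{k,p}$. For $t\le t_*$ we have $|u|^2\le2|v|^2+2|w|^2$, and hence
$$\|e^{\delta\Delta/2}(u\otimes u)(t)\|_{p/2}\lesssim_A
\|v(t)\|_p^2+\|w(t)\|_2^2\lesssim_At^{-2\sigma}.$$
For these $t$, write $K_{t'-t}=K_{t'-t-\delta/2}*e^{\delta\Delta/2}$ in
\eqref{duh}. Since $2\sigma<1$ and $3/p<1$, Lemma \ref{spaces}(i) gives
$\|u(t')\|_X\lesssim_A1$.

By Lemma \ref{spaces}(ii), every profile of the sequence $u^{(n)}(t')$ is covered
by Conjecture \ref{whole}. Proposition \ref{comp} now bounds $u^{(n)}(1)$ in
$L^p\cap L^\infty$. This contradiction proves \eqref{kato}. Finally, as
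$3/p+2\sigma=1$, \eqref{duh} and \eqref{kato} give for $T\le T_0$
$$\|u(T)\|_X\lesssim_A1+\int_0^T(T-t)^{-3/p}t^{-2\sigma}\,dt\lesssim1.$$

\subsection{Derivation of Conjecture \ref{whole} from the short-time bound}
Let $U_0$ be as in Conjecture \ref{whole}, and let $u^L$ be the solution with datum
$\Pi_LU_0$. These data are bounded in $X$ and in every $W^{k,p}$, and they converge
locally uniformly to $U_0$. By scaling, the short-time bound gives
$\|u^L(t)\|_\infty\lesssim_{U_0}t^{-1/2}$ for $t\le T_0L^2$, with $T_0$ independent
of $L$. In particular $u^L$ exists on this interval. Near $t=0$ it is uniformly
bounded by Proposition \ref{loc}(i). A subsequence therefore converges to a
bounded mild solution on $[0,\infty)\times\R^3$ with datum $U_0$. By uniqueness,
the solution launched by $U_0$ stays bounded, and so is global.

\subsection{Conclusion of part (ii)}
Conjecture \ref{crit} prevents $L^\infty$ blowup on $\Omega$ and contains the
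short-time bound, so it implies Conjectures \ref{per} and \ref{whole}.
Conversely, assume these two. It remains to prove \eqref{critbound} for
$T\ge T_0(A)$. By part (i) and parabolic smoothing, $\|u(t)\|_{H^3}\lesssim_A1$ for
$t\ge T_0$. The $L^2$ norm then decays exponentially, by the energy identity and
Poincar\'e's inequality. Interpolating, $\|u(T)\|_{H^2}\lesssim_Ae^{-cT}$, which
suffices.

\subsection{Proof of part (iii)}
We use the theorem of Gallagher, Koch and Planchon \cite{gkp}: if
$3<p,q<\infty$, and a solution with datum in $\dot B^{-1+3/p}_{p,q}(\R^3)$ blows up
in finite time, then its norm in that space is unbounded. Each $X$ allowed in
(iii) embeds in such a space.

Assume that $\|u(T)\|_X\le F(\|u_0\|_X)$ on $\Omega$ for $T\le1$. By scaling, this
holds on $\Omega_L$ for $T\le L^2$. Let $U_0$ be as in Conjecture \ref{whole}, let
$U$ be its solution, and let $T$ be less than the maximal time. By Lemma
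\ref{spaces}(iii), the profiles of $\Pi_LU_0$ are $0$ and the translates of $U_0$.
So by Proposition \ref{comp} the $u^L$ are uniformly bounded on $[0,T]$, and they
converge pointwise to $U$. Lemma \ref{spaces}(ii) gives
$\|U(T)\|_X\lesssim F(C\|U_0\|_X)$. Thus $U$ is global, and Conjecture
\ref{whole} holds.

Now suppose that a solution on $\Omega$ has a finite maximal time. Iterating the
assumed bound, we see that it stays bounded in $X$. The short-time bound, applied
on intervals of a fixed small length, then keeps it bounded in $L^\infty$. This
is a contradiction. So Conjecture \ref{per} holds too, and part (ii) gives
Conjecture \ref{crit}. The converse is trivial. \qed

\section{Proof of Theorem \ref{main2}}

If (c) holds and $u$ blows up at $T_*$, then \eqref{leray} and \eqref{subbound}
give $\sigma\log\frac1{T_*-T}\le\eps S(u;[0,T])+O_{u,\eps}(1)$ for every $\eps$. So
the blowup is not logarithmic, and (a) and (b) follow.

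From now on we assume that \eqref{subbound} fails for some $\eps>0$, on which
constants may depend. We shall construct counterexamples to (a) and (b). Write
$$t_n:=-4^{-n},\qquad I_n:=[t_n,t_{n+1}].$$

\subsection{Solutions which are active on many scales}
We claim that there is a small $c_0>0$ with the following property. For
arbitrarily large $N$ there are a solution $u$ on $[-4,0]\times\Omega_L$, with
$1\le L\le\infty$, and a point $x_N$, such that
\begin{equation}\label{long}
S(u;[-4,0])\lesssim N,\qquad|u(t_N,x_N)|\ge c_02^N.
\end{equation}

Take a solution which violates \eqref{subbound} with a large constant. Translate
and rescale it so that it lives on $[-T,0]$ and $\|u(0)\|_p=1$. Then
$m:=\|u(-T)\|_p$ is as small as we wish, and $S(u;[-T,0])\lesssim\log(1/m)$.
Proposition \ref{loc}(ii),(iii) give $\min(T,L^2)\gtrsim m^{-1/\sigma}$.

Let $-\tau$ be the last time at which $\|u\|_p=\frac13$. The bound on $S$ gives
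$\tau\lesssim\log(1/m)$. The $L^p$ norm triples on $[-\tau,0]$, so
$\tau^{1/2}\|u(-\tau)\|_\infty\gtrsim1$ by Proposition \ref{loc}(i). Let $N$ be the
largest integer with $4^{N+1}\tau\le\min(T,L^2)$. Then $N\gtrsim\log(1/m)$.
Rescaling so that $-\tau$ becomes $t_N$, we obtain \eqref{long}.

\subsection{Construction of an invariant measure}
For a positive integer $b$, let $\mathcal U_b$ be the set of pairs $(U,L)$, where
$L\in[1,\infty]$ and $U$ is a solution on $I_0\times\Omega_L$ with
$$S(U;I_0)\le b,\qquad
\sup_{I_0}\big(\|U\|_p+\|U\|_\infty\big)+\operatorname{Lip}_{t,x}(U)\le e^b.$$
With locally uniform convergence of $U$, this set is compact, by the
Arzel\`a-Ascoli theorem and Fatou's lemma.

If $c_0$ is small, there is a radius $R(b)$ such that, for $(U,L)\in\mathcal U_b$,
\begin{equation}\label{back}
|U(-\tfrac14,y)|\ge2c_0\implies|U(-1,x)|\ge c_0\text{ for some }|x-y|\le R(b).
\end{equation}
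Otherwise translation and compactness would give a bounded mild solution with
$\|U(-1)\|_\infty\le c_0$ and $|U(-\frac14,0)|\ge2c_0$, contrary to Proposition
\ref{loc}(i).

Let $u$ obey \eqref{long}. For $0\le n<N$ put
$u_n(t,x):=2^{-n}u(4^{-n}t,2^{-n}x)$ and $a_n:=S(u;I_{n-1}\cup I_n)$. At some time
in $[-4,-2]$ we have $\|u_n\|_p\le a_n^\sigma$. By Lemma \ref{gron} with
$y=\|u_n\|_p$, we get $\|u_n\|_p\le e^{C(1+a_n)}$ on $[-2,-\frac14]$. Proposition
\ref{loc} then shows that $(u_n,2^nL)\in\mathcal U_{b_n}$ for some
$b_n\lesssim1+a_n$. Thus $\sum_{n<N}b_n\lesssim N$.

Applying \eqref{back} for $n=N-1,\dots,0$, we find points $x_n$ with
$|u(t_n,x_n)|\ge c_02^n$ such that $d_n:=2^n(x_{n+1}-x_n)$ obeys $|d_n|\le R(b_n)$.
Put $U_n:=u_n(\cdot,2^nx_n+\cdot)$ and $L_n:=2^nL$. Then
$\omega_n:=(U_n,L_n,d_n,b_n)$ belongs to
$$\mathcal Y:=\bigsqcup_{b\ge1}\{(U,L,d,b):(U,L)\in\mathcal U_b,\ |d|\le R(b),\
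|U(-1,0)|\ge c_0\},$$
a countable disjoint union of compact metric spaces. For $n<N-1$ we have
\begin{equation}\label{match}
U_{n+1}(-1,x)=\tfrac12U_n(-\tfrac14,d_n+\tfrac x2),\qquad L_{n+1}=2L_n.
\end{equation}

Extend $(\omega_0,\dots,\omega_{N-1})$ periodically to a point of $\mathcal Y^\Z$,
and let $\mu_N$ be the uniform measure on its orbit under the shift $\Theta$.
These measures are invariant and $\int b_0\,d\mu_N\lesssim1$, so they are tight.
The closed condition \eqref{match} with $n=0$ has $\mu_N$-measure at least
$1-1/N$. Take a weak limit and then an ergodic component. This gives an ergodic
invariant probability measure $\mu$ on $\mathcal Y^\Z$ for which
$\int b_0\,d\mu<\infty$ and \eqref{match} holds almost surely for all $n\in\Z$.
Since $L_n=2^jL_{n-j}\ge2^j$ for every $j$, all the $L_n$ are almost surely
infinite.

For typical $\omega$ put $\xi_n:=\sum_{0\le j<n}2^{-j}d_j$, and define
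$$U(t,x):=2^nU_n(4^nt,2^n(x-\xi_n))\qquad(t\in I_n,\ n\ge0).$$
By \eqref{match} this is a solution on $[-1,0)\times\R^3$. It blows up at time
$0$, since $|U(t_n,\xi_n)|\ge c_02^n$. By Birkhoff's theorem and \eqref{leray},
\begin{equation}\label{temp}
b_n=o(n),\qquad S(U;[-1,t_n])=O(n),\qquad
|t|^{-\sigma}\lesssim\|U(t)\|_p\le4^{n\sigma}e^{b_n}\ \text{ on }I_n.
\end{equation}
Here and below, constants may depend on $\omega$.

\subsection{The linearised equation}
Abbreviate $D:=D_{-1}$. Let $Z_\beta$ be the space of continuous functions
$z:[-1,0)\to L^p(\R^3)$, not necessarily divergence-free, for which
$$\|z\|_{(\beta)}:=\sup_t|t|^{\sigma-\beta}\|z(t)\|_p<\infty.$$
By \eqref{temp}, $U\in Z_\beta$ for all $\beta<0$. Fix $\alpha:=\sigma/4$. Since
$2\alpha<\sigma$, we have
$\int_{-1}^t(t-\tau)^{\sigma-1}|\tau|^{2\alpha-2\sigma}d\tau\lesssim|t|^{2\alpha-\sigma}$,
and therefore
\begin{equation}\label{bil}
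\|D(z\otimes z')\|_{(2\alpha)}\lesssim\|z\|_{(\alpha)}\|z'\|_{(\alpha)}.
\end{equation}

We need the following form of the multiplicative ergodic theorem. The first
assertion is \cite[Theorem A]{gtq}. The second is the tempered dichotomy of
\cite[Proposition 3.2]{bd}; see also \cite[\S2]{bd2}.

\begin{theorem}\label{met}
Let $\Theta$ be an invertible ergodic measure-preserving map of a Lebesgue
probability space. Let $\mathcal A(\omega)$ be a strongly measurable family of
bounded operators on a separable Banach space, with $\log^+\|\mathcal A\|$
integrable. For $m\ge n$ write
$\mathcal A_{m,n}:=\mathcal A(\Theta^{m-1}\omega)\cdots\mathcal A(\Theta^n\omega)$.
Suppose that the exponential growth rate $\kappa$ of the measure of
non-compactness of $\mathcal A_{m,0}$ is less than that of its norm. Then the
Lyapunov exponents above $\kappa$ have finite multiplicity and can accumulate
only at $\kappa$.

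Suppose also that $\kappa<0$ and that $0$ is not an exponent. Then for almost
every $\omega$ there are projections $P_n$ with finite-dimensional kernels, and
numbers $M_n=e^{o(n)}$, with the following properties. We have
$\mathcal A_{m,n}P_n=P_m\mathcal A_{m,n}$, and $\mathcal A_{m,n}$ maps $\ker P_n$
bijectively to $\ker P_m$, with inverse denoted $\mathcal A_{n,m}$. Moreover, for
$m,n\ge0$,
$$\|\mathcal A_{m,n}P_n\|\le M_n\quad(m\ge n),\qquad
\|\mathcal A_{m,n}(1-P_n)\|\le M_n\quad(m<n).$$
\end{theorem}

\begin{proposition}[Linear solvability]\label{lin}
For almost every $\omega$ there are a finite-dimensional space $E_0\subset E$ and a
bounded linear map $\mathcal T:Z_{2\alpha}\to E_0\times Z_\alpha$ such that
$(a,z)=\mathcal Tg$ obeys
$$z=e^{(t+1)\Delta}a+D(U\otimes z+z\otimes U)+g.$$
\end{proposition}

\begin{proof}
For $f\in E$ let $w$ solve $w=e^{(t+1)\Delta}f+D(U_0\otimes w+w\otimes U_0)$ on
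$I_0$, where $U_0$ is the block in $\omega_0$. Define an operator on $E$ by
$$\mathcal L(\omega)f:=\tfrac12w(-\tfrac14,d_0+\tfrac{\cdot}2).$$
By Lemma \ref{gron}, $\log\|\mathcal L(\omega)\|\lesssim b_0$. If uniformly bounded
blocks $U^j$ converge locally uniformly to $U_0$, then
$(U^j-U_0)\otimes w\to0$ in $C_tL^p$. By \eqref{kern} and Lemma \ref{gron}, the
corresponding solutions converge in $C_tL^p$. So $\mathcal L$ is strongly
continuous on each piece of $\mathcal Y\cap\{L=\infty\}$, and hence strongly
measurable.

The heat term contributes to $\mathcal L$ an operator of norm at most
$2^{-1+3/p}=4^{-\sigma}$. The Duhamel term contributes a compact operator. Indeed,
for fixed $\tau>0$ and $t$, the map $h\mapsto K_\tau*(U_0(t)\otimes h)$ is compact on
$L^p$, as one sees by approximating $K_\tau$ in $L^{p'}$ and $U_0(t)$ in $L^p$ by
test functions. Its norm is $O(\tau^{\sigma-1})$. Thus if $f\rightharpoonup0$, then
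$w(t)\rightharpoonup0$ for each $t$, and the Duhamel term tends to zero strongly by
dominated convergence. As $E$ is reflexive, this proves compactness.

Consider $\mathcal L\oplus1$ on $E\oplus\R$. Its top exponent is non-negative,
while $\kappa\le-\sigma\log4$. Choose $\theta\in(\alpha,2\alpha)$ so that
$-\theta\log4$ is not an exponent, and apply Theorem \ref{met} to
$\mathcal A:=4^\theta(\mathcal L\oplus1)$. Given $f_n\in E$, let $\zeta_m$ be the
$E$ component of
$$\sum_{1\le n\le m}4^{\theta(n-m)}\mathcal A_{m,n}P_n(f_{n-1},0)
-\sum_{n>m}4^{\theta(n-m)}\mathcal A_{m,n}(1-P_n)(f_{n-1},0).$$
Provided the sum on the right below is finite, we have
\begin{equation}\label{rec}
\zeta_{m+1}=\mathcal L(\Theta^m\omega)\zeta_m+f_m,\qquad
\|\zeta_m\|_p\lesssim4^{-\theta m}\sum_{n\ge1}M_n4^{\theta n}\|f_{n-1}\|_p.
\end{equation}
Also $\zeta_0$ lies in the projection $E_0$ of $\ker P_0$ to $E$.

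Now let $\|g\|_{(2\alpha)}\le1$. We seek $z=y+g$, where $y$ solves the equation
linearised around $U$ with the additional stress $G:=U\otimes g+g\otimes U$. By
\eqref{temp}, $\|G\|_{p/2}\lesssim e^{b_n}4^{n(2\sigma-2\alpha)}$ on $I_n$. So Lemma
\ref{gron} shows that any solution $y$ on $I_n$ obeys
\begin{equation}\label{step}
\sup_{I_n}\|y\|_p\lesssim e^{Cb_n}\big(\|y(t_n)\|_p+4^{n(\sigma-2\alpha)}\big).
\end{equation}
Put $\Lambda_nh:=2^{-n}h(\xi_n+2^{-n}\cdot)$, so that
$\|\Lambda_nh\|_p=4^{-n\sigma}\|h\|_p$. Let $y_n$ be the solution on $I_n$ with
$y_n(t_n)=0$, and set $f_n:=\Lambda_{n+1}y_n(t_{n+1})$. Then
$\|f_n\|_p\lesssim e^{Cb_n}4^{-2\alpha n}$. Since $\theta<2\alpha$ and $b_n=o(n)$,
the sum in \eqref{rec} is $O(1)$.

Let $y$ be the solution with $y(-1)=a:=\zeta_0$. By \eqref{rec} and induction,
$\Lambda_ny(t_n)=\zeta_n$. Hence \eqref{step} gives
$\sup_{I_n}\|y\|_p\lesssim e^{Cb_n}4^{n(\sigma-\theta)}\lesssim4^{n(\sigma-\alpha)}$,
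because $\theta>\alpha$.
\end{proof}

We now fix an $\omega$ for which all of the above holds.

\subsection{The solution far from the singularity}

\begin{lemma}\label{tail}
We have $\|1_{|x|>R}U\|_{(\alpha)}\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $0\le\phi\le1$ have Lipschitz constant $1/\ell$, and let $t'\le t$ lie in
$I_n$. Multiply \eqref{duh} by $\phi$ and use $\phi(x)\le\phi(y)+|x-y|/\ell$ inside
the convolutions. The heat kernel has first moment $O(\tau^{1/2})$, and
$\||x|K_\tau\|_{L^{p'}}\lesssim\tau^{-3/(2p)}$ by \eqref{oseen}. With \eqref{temp}
this gives
\begin{equation}\label{weight}
\|\phi U(t)\|_p\le\|\phi U(t')\|_p
+C\int_{t'}^t(t-\tau)^{\sigma-1}\|\phi|U(\tau)|^2\|_{p/2}\,d\tau
+C\ell^{-1}2^{-3n/p}e^{2b_n}.
\end{equation}
Let $B$ and $r_0$ be large. Put $\ell_n:=B2^{-n/p}$, $r_{n+1}:=r_n+2\ell_n$ and
$y_n:=\|U(t_n)\|_{L^p(|x|>r_n)}$. When $\ell=\ell_n$, the last term of
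\eqref{weight} is at most $\delta_n:=C'B^{-1}2^{-n/p}$.

First let $\phi$ vanish for $|x|\le r_n$ and equal $1$ for $|x|\ge r_n+\ell_n$.
Since $\|\phi|U|^2\|_{p/2}\le\|U\|_p\|\phi U\|_p$, Lemma \ref{gron} gives
\begin{equation}\label{pass}
\sup_{I_n}\|U\|_{L^p(|x|>r_n+\ell_n)}\le e^{Cb_n}(y_n+\delta_n).
\end{equation}
Next let $\phi$ vanish for $|x|\le r_n+\ell_n$ and equal $1$ for $|x|\ge r_{n+1}$.
Inserting \eqref{pass} in \eqref{weight}, we get
$$y_{n+1}\le y_n+\delta_n+C4^{-n\sigma}e^{2Cb_n}(y_n+\delta_n)^2.$$
The series $\sum4^{-n\sigma}e^{2Cb_n}$ converges, and $\delta:=y_0+\sum\delta_n$ is as
small as we wish. By induction, $y_n\le2\delta$ for all $n$.

As $R_0:=\sup r_n$ is finite, \eqref{pass} shows that
$|t|^{\sigma-\alpha}\|U(t)\|_{L^p(|x|>R_0)}\to0$ as $t\to0$. On compact subintervals
of $[-1,0)$ the tails are uniformly small, because $U$ is continuous in $L^p$.
\end{proof}

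\subsection{Construction of a periodic singularity}
For a function $f$ on $\R^3$, let $f^\sharp$ be the $L$-periodic function which
agrees with $f$ on $Q_L$. Define
$$\mathcal H_Lh:=1_{Q_L}e^{(t+1)\Delta}(\Pi_Lh-h),\qquad
\mathcal E_LG:=1_{Q_L}D(G^\sharp-G).$$
Let $E_1$ be the span of $E_0$ and $U(-1)$. It is finite-dimensional, so by Lemma
\ref{spaces}(iii) the norm of $\mathcal H_L:E_1\to Z_{2\alpha}$ tends to zero as
$L\to\infty$. We claim that
\begin{equation}\label{err}
\|\mathcal E_L(f\otimes f')\|_{(2\alpha)}\lesssim
L^{-1}\|f\|_{(-1/p)}\|f'\|_{(-1/p)}
+\|1_{|x|>L/4}f\|_{(\alpha)}\|1_{|x|>L/4}f'\|_{(\alpha)}.
\end{equation}
The part of $f\otimes f'$ in $|x|>L/4$ is handled as in \eqref{bil}, using
\eqref{kern} on both $\R^3$ and $\Omega_L$. If $G$ is the remaining part, then
$G^\sharp-G=\sum_{k\ne0}G(\cdot+Lk)$, and the $k$th term is supported at distance
$\gtrsim L|k|$ from $Q_L$. By \eqref{oseen} and H\"older's inequality,
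$$\|K_\tau*(G^\sharp-G)\|_{L^p(Q_L)}\lesssim L^{3/p-4}\|G\|_1
\lesssim L^{-1-3/p}\|G\|_{p/2}.$$
Since $|t|^{-2\sigma-2/p}=|t|^{-1+1/p}$ is integrable, \eqref{err} follows.

Now consider the equation
\begin{equation}\label{fix}
(a,z)=\mathcal T\Big[D(z\otimes z)+\mathcal H_L(U(-1)+a)
+\mathcal E_L\big((U+z)\otimes(U+z)\big)\Big]
\end{equation}
on the ball of radius $\rho\le1$ in $E_0\times Z_\alpha$. By \eqref{bil},
\eqref{err} and Lemma \ref{tail}, the right side has norm $O(\rho^2)+o(1)$ and
Lipschitz constant $O(\rho)+o(1)$ as $L\to\infty$. So \eqref{fix} has a solution
when $\rho$ is small and $L$ is large.

Put $h:=U(-1)+a$ and $V:=U+z$. Adding the equations for $U$ and $z$, we get
$$V=e^{(t+1)\Delta}h+D(V\otimes V)+\mathcal H_Lh+\mathcal E_L(V\otimes V).$$
On $Q_L$ the right side equals $e^{(t+1)\Delta}\Pi_Lh+D((V\otimes V)^\sharp)$, which
is periodic and divergence-free. Hence $u:=V^\sharp$ obeys
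$$u=e^{(t+1)\Delta}\Pi_Lh+D(u\otimes u).$$
So $u$ is a solution on $[-1,0)\times\Omega_L$, and it is smooth for $t>-1$. By
Lemma \ref{tail},
$$\|u(t)\|_p=\|U(t)\|_p+O(|t|^{\alpha-\sigma}).$$
By \eqref{temp}, $u$ blows up logarithmically at time $0$. Starting from time
$-\frac12$ and rescaling to unit period, we contradict (a).

\subsection{Construction of a singularity from compactly supported data}
Since $E_1$ is finite-dimensional, there are linear maps
$J:E_1\to C_c^\infty\cap E$ arbitrarily close to the inclusion. In place of
\eqref{fix} we solve
$$(a,z)=\mathcal T\big[D(z\otimes z)+e^{(t+1)\Delta}(J-1)(U(-1)+a)\big]$$
by the same contraction argument. Then $U+z$ is a solution on $\R^3$ with datum
$J(U(-1)+a)\in C_c^\infty$. It blows up logarithmically by \eqref{temp}, which
contradicts (b). This proves Theorem \ref{main2}. \qed

\subsection{Derivation of Corollary \ref{force}}
It suffices to disprove (c). Let the forced solution $u$ blow up at time $0$. A
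force in $L^\infty_tL^p_x$ does not affect the doubling estimate of Proposition
\ref{loc}(ii) for large norms and short times. So \eqref{leray} and Lemma
\ref{gron} remain valid for $u$ near time $0$.

By hypothesis there is $M$ such that, for each $m\ge1$, we have
$S(u;[t_n,t_{n+m}])\le Mm$ for infinitely many $n$. For such an $n$ choose
$t'\in I_n$ with $\|u(t')\|_p\lesssim(Mm)^\sigma4^{n\sigma}$. Let $v$ be the unforced
solution with $v(t')=u(t')$. As long as $\|u-v\|_p\le\|u\|_p$ and $t\le t_{n+m}$,
Lemma \ref{gron} gives $\|u-v\|_p\lesssim_fe^{CMm}4^{-n}$. For large $n$, a
continuity argument and \eqref{leray} therefore show that $v$ exists on
$[t',t_{n+m}]$, with $\|u-v\|_p\le\frac12\|u\|_p$. Thus
$$\frac{\|v(t_{n+m})\|_p}{\|v(t')\|_p}\gtrsim\frac{4^{m\sigma}}{(Mm)^\sigma},
\qquad S(v;[t',t_{n+m}])\lesssim Mm.$$
For small $\eps$ and large $m$ this violates \eqref{subbound}. \qed

\section{Remarks}

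By the uniqueness theory for smooth finite energy solutions in \cite{tao2},
statement (A) of \cite{feff} implies (b). So either of the two unforced statements
of \cite{feff} excludes logarithmic blowup in the setting of the other. If
Conjecture \ref{per} is true and Conjecture \ref{crit} is false, then there is a
singularity on $\R^3$, and its Serrin integral diverges faster than
logarithmically.

Our method does not reach such singularities. The periodisation errors gain a
power of $T_*-t$, while the linear estimates lose a factor $e^{o(S)}$. The gain is
guaranteed to prevail only when $S$ is logarithmic. The velocity in the forced
construction \cite{oai,lr} exceeds the self-similar rate by a power, and we make
no claim that Corollary \ref{force} applies to it. Nothing above relies on that
construction.

Two endpoint questions remain. We do not know whether Theorem \ref{main}(iii)
holds for $L^{3,\infty}$ and $\dot B^{-1+3/p}_{p,\infty}$, since boundedness in these
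spaces is not known to prevent blowup. We also do not know the status of
Conjecture \ref{rough} for $-1<s\le-1+2/r$. Finally, as in \cite{tao}, the
arguments proceed by compactness and give no explicit $F$ or $C_\eps$.

\end{document}
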